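\documentclass[preprint,prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{Convergence of the Self Energy Expansion in Light Front QED\\ Without an Infrared Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electron mass renormalization in Light Front QED, with spin, instantaneous interactions and pair creation included and with fixed regulators for the ultraviolet and spurious divergences. We prove that the perturbation series for $\delta m^2$ is free of true infrared divergences in every order, and that it converges in a disc which does not shrink when the infrared cutoff $\sigma$ is removed. Its sum gives the exact lowest eigenvalue for $\sigma>0$ and the exact bottom of the spectrum for $\sigma=0$. The cutoff error is $O(\sigma)$, which is optimal. The physical electron has overlap $1-O(e)$ with a coherent state, uniformly in $\sigma$, while its overlap with the bare Fock state vanishes as a power of $\sigma$.
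\end{abstract}
\maketitle

\section{INTRODUCTION}

A charged particle does not become free at large times, since it stays coupled to photons of arbitrarily low energy. Chung \cite{CHU65} and Kulish and Faddeev (KF) \cite{KUL70} therefore replaced Fock states by coherent states. On the light front two kinds of infrared (IR) divergence must be distinguished:
\begin{itemize}
\item[1)] \emph{spurious} ones, which come from $k^+\to0$ while other components of $k$ stay finite or grow;
\item[2)] \emph{true} ones, which come from $k^\mu\to0$, where energy denominators vanish.
\end{itemize}
This paper concerns the second kind.

Misra \cite{ANU94} introduced the KF method in light front QED (LFQED). More and Misra used it to cancel the IR divergences of $\delta m^2$ up to $O(e^4)$ \cite{JAI12,TALK}. They later gave an induction to all orders on graphs with one fermion line \cite{JAI14}, which they describe as formal. In covariant perturbation theory, Kronfeld \cite{KRO98} showed that the pole mass is IR finite in each order. These arguments give no bound on the coefficients and do not control their sum.

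Convergence without an IR cutoff is known in nonrelativistic models. The closest result is that of Abdesselam and Hasler \cite{ABD12}, who treat the ground state energy of a spinless particle coupled linearly to a massless scalar field by a functional integral. Hasler and Herbst \cite{HAS11} treat atoms with spinless electrons, whose ground state lies in Fock space. Korneev and Frolov \cite{KOR26} obtain convergence with an $O(\sigma)$ error for finite-time correlation functions of the Nelson model. Coherent one-particle states in nonrelativistic models were constructed in Refs.~\cite{FRO73,PIZ03,HAS22}.

Here we prove convergence for the LFQED Hamiltonian. Several of our tools are borrowed: the Feshbach map \cite{BFS98}, the doubling of Fock space \cite{DER99}, the pull-through formula \cite{FRO73} and Kramers degeneracy \cite{LOS09}. Conjugating a Hamiltonian by its own ground state and estimating in $L^1$ norms is in the spirit of Kirkwood and Thomas \cite{KIR83} and of the coupled-cluster method, whose light front form is given in Ref.~\cite{CHA12}. The new step is the estimate of Sec.~III\,C, which closes without any induction on graphs or on momentum scales.

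We work in the frame $P^+=1$, ${\bf P}_\perp=0$. For a photon we write
\[
k^+=x,\qquad {\bf k}_\perp=x\kappa,\qquad k^-=\frac{x\kappa^2}{2},\qquad
\int dk=\sum_{\rm pol}\int\frac{x\,dx\,d^2\kappa}{16\pi^3}.
\]
The operators $a(k)$ are normalized with respect to $dk$. The polarization vectors are real, with $\epsilon^+=0$ and $\epsilon^-=\kappa\cdot\epsilon_\perp$.

In light front gauge and two-component form \cite{BKS71}, the Hamiltonian $P^-=H_0+V$ is
\begin{equation}\label{ham}
P^-=H_\gamma+\int d^3y\Big[\xi^\dagger(m-i\tau\cdot\Pi)\frac{1}{2i\partial_-}(m+i\tau\cdot\Pi)\xi
+eA^-\xi^\dagger\xi+\frac{e^2}{2}\,\xi^\dagger\xi\frac{1}{(i\partial_-)^2}\xi^\dagger\xi\Big].
\end{equation}
Here $\Pi=-i\nabla_\perp-eA_\perp$, the $\tau_i$ are Pauli matrices, and fermion operators are normal ordered. As in Ref.~\cite{TALK}, $V=V_1+V_2+V_3$ consists of the three point vertex, instantaneous fermion exchange and instantaneous photon exchange.

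We fix $0<\lambda<1/2$ and $R>0$, and regulate $V$ by real, rotation invariant functions.
\begin{itemize}
\item Each fermion mode carries a smooth factor $\chi(p)$, compactly supported in $p^+>\lambda$ and equal to 1 near $P$. An instantaneous fermion of momentum $q$ carries $\chi(q)^2+\chi(-q)^2$.
\item Each photon mode carries $\theta(x-\sigma)g(x,\kappa)$, where $0\le\sigma<\lambda/2$. The function $g$ is smooth and vanishes for $|\kappa|>R$ and for large $x$. For $x\le\lambda$ it is independent of $x$ and not identically zero. An instantaneous photon of momentum $\pm k$ carries the square of this factor.
\end{itemize}
The Fock space is built on fermions with momenta in the support of $\chi$ and on photons with $x>\sigma$, $|\kappa|\le R$. The functions $\chi$ and $g$ remove the ultraviolet and spurious divergences. Only $\sigma$ cuts off the region $k^\mu\to0$.

Let $E(e,\sigma)$ be the bottom of the spectrum of $P^-$ on states with momentum $P$ and the charge of one electron, and put $\delta m^2=2E-m^2$. For $\sigma>0$ the bare electron is an isolated eigenvalue of $H_0$, and time ordered (Rayleigh--Schr\"odinger) perturbation theory gives a series
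\begin{equation}\label{series}
\delta m^2(e,\sigma)=\sum_{n\ge1}c_n(\sigma)\,e^{2n}.
\end{equation}
Being the series of an eigenvalue, it is the same in the Fock basis and in any unitarily related coherent state basis. The coherent state $T$ matrix elements of Ref.~\cite{TALK} contain additional resolution dependent terms, which are not part of our definition.

\medskip\noindent{\bf Theorem.} {\it There are constants $e_0,C>0$, independent of $\sigma$, with the following properties.

(a) The limit $c_n(0)=\lim_{\sigma\to0}c_n(\sigma)$ exists for every $n$, and}
\begin{equation}\label{main}
\boxed{\;|c_n(\sigma)|\le C e_0^{-2n},\qquad |c_n(\sigma)-c_n(0)|\le C\sigma\, e_0^{-2n}\;}
\end{equation}

{\it (b) For real $|e|<e_0$ and all $0\le\sigma<\lambda/2$, the series (\ref{series}) converges to the exact $\delta m^2$. Moreover $|\delta m^2(e,\sigma)-\delta m^2(e,0)|\le Ce^2\sigma$.

(c) For real $|e|<e_0$ and $\sigma>0$, the ground state is a doublet. There are numbers $Z=1+O(e)$ and $\bar m=m+O(e)$ such that the normalized ground state of helicity $s$ has overlap at least $1-C|e|$, in modulus, with the state of one electron of helicity $s$ and a normalized photon coherent state of amplitude}
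\begin{equation}\label{f0}
f_0(k)=-eZ\,g\,\frac{\bar p\cdot\epsilon(k)}{\bar p\cdot k}\,\theta(\lambda/2-x),\qquad \bar p=(1,\bar m^2/2,{\bf 0}_\perp).
\end{equation}
{\it The probability of the bare Fock state is}
\begin{equation}\label{Z2}
\boxed{\;Z_2=\sigma^{\eta}\,\big(1+O(e)\big),\qquad \eta=\frac{e^2Z^2}{4\pi^3}\int d^2\kappa\,\frac{g^2\kappa^2}{(\kappa^2+\bar m^2)^2}\;}
\end{equation}
{\it The numbers $Z$ and $\bar m$ may depend on $\sigma$, but all $O(e)$ terms are uniform in $\sigma$.}

\medskip
Throughout, $C$ denotes constants that depend only on $m$, $\lambda$, $R$, $\chi$ and $g$.

\section{Mass renormalization up to $O(e^2)$}

The amplitude for emitting a photon with small $x$ is $eg(\kappa\cdot\epsilon_\perp+O(x))$, and the energy denominator is $x(\kappa^2+m^2)/2+O(x^2)$. Photons with $x<\sigma$ contribute only $O(\sigma^2)$ to the contraction of $V_2$. Hence
\begin{equation}\label{oneloop}
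\boxed{\;c_1(\sigma)-c_1(0)=\frac{\sigma}{4\pi^3}\int d^2\kappa\,\frac{g^2\kappa^2}{\kappa^2+m^2}+O(\sigma^2)\;}
\end{equation}
The power of $\sigma$ in Eq.~(\ref{main}) therefore cannot be improved.

In our variables, the one loop IR integral of Ref.~\cite{TALK} is $-(e^2/4\pi^3)\int dx\,d^2\kappa\,\kappa^2/(\kappa^2+m^2)$. In the region ${\bf k}_\perp^2<x\Delta$ used there, it diverges through $\kappa^2\sim\Delta/x$. Since $p\cdot k$ stays finite in that limit, this divergence is of the first kind above, and $g$ regulates it.

True divergences appear in individual graphs from $O(e^4)$ on. A soft photon spanning $n-1$ self energy insertions gives $\int_\sigma dx\,x^{1-n}$ in $O(e^{2n})$. We shall bound the sum of all graphs without separating these terms.

\section{Mass renormalization to all orders}

\subsection{Elimination of the hard particles}

Choose smooth functions with $j_S^2+j_H^2=1$, where $j_S(x)=1$ for $x\le\lambda/2$ and $j_S(x)=0$ for $x\ge\lambda$. Introduce a \emph{soft} photon species on $x<\lambda$ and a \emph{hard} one on $x>\lambda/2$, and replace $a$ in $V$ by $j_Sa_S+j_Ha_H$. The orthogonal combination is decoupled. The original Fock space is the invariant subspace containing none of its quanta, so the series (\ref{series}) is unchanged. We split the instantaneous photon in the same way, with weights $j_S^2$ and $j_H^2$.

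All fermions count as hard. From now on $a$ means $a_S$, $Q$ is the total four-momentum of the soft photons, and $X=Q^+$. Positivity of longitudinal momenta has three consequences.
\begin{itemize}
\item There are at most $N_0=2/\lambda$ hard particles, and $X\le1-\lambda$.
\item Two soft photons cannot create a pair. Every interaction therefore has an incoming and an outgoing hard particle. For a soft instantaneous photon this holds at each of its two ends.
\item Let ${\cal P}$ project on the states whose only hard particle is one electron, and let $\bar{\cal P}=1-{\cal P}$. In the range of $\bar{\cal P}$ some electron has $p^+\le1-\lambda/2$, so $H_0-m^2/2\ge m^2\lambda/4$ there.
\end{itemize}

The operator $H_0$ is bounded. Also $\|V\|\le C|e|$ for $|e|\le1$, by the Schur test with weight $\prod1/x_i$ over the soft photons. Indeed, creating a soft photon or exchanging an instantaneous one costs $C\int dk/x<\infty$, and annihilating one costs $C\sum x_i\le C$. All other kernels are bounded, have compact support, and act on at most $N_0$ particles.

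For small $e$ and $\zeta$ we can thus define, on the range of ${\cal P}$,
\begin{align}
h(e,\zeta)&=D(Q)+W(e,\zeta),\qquad D(Q)=Q^-+\frac{m^2+{\bf Q}_\perp^2}{2(1-X)}-\frac{m^2}{2},\nonumber\\
W&={\cal P}V{\cal P}-{\cal P}V\bar{\cal P}\,\big[\bar{\cal P}(P^--m^2/2-\zeta)\bar{\cal P}\big]^{-1}\,\bar{\cal P}V{\cal P}.\label{fesh}
\end{align}
The energy $m^2/2+\zeta$ is an eigenvalue of $P^-$ exactly when $\zeta$ is an eigenvalue of $h(e,\zeta)$.

The operator $h$ acts on two-component functions of the set $K$ of soft photons. It is convenient to allow all $K$ with $X\le2$, with $W=0$ on the added states. For $X>1-\lambda$ we continue $1/(1-X)$ smoothly, keeping it above $1+X$. We can then regard $D$ as a function in $C_c^\infty(\mathbb R^4)$ with
\begin{equation}\label{D}
m^2X/2\le D(Q)\le CX
\end{equation}
on all photon configurations with $X\le3$.

Fix $b\in C_c^\infty(\mathbb R)$ with $b=1$ on $[0,1]$ and $b=0$ on $[3/2,\infty)$. A \emph{string} is a constant $2\times2$ matrix $M$ times a product of factors
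\[
U_s=\exp(is\cdot Q),\qquad \phi(v)=b(X)\big[a^\dagger(v)+a(v)\big].
\]
Here $v(k)=j_Sg\,\epsilon^\mu\exp(-ik\cdot y)$ for some index $\mu$ and some $y\in\mathbb R^3$. The \emph{size} of the string is $|M|(1+\max|y|)\prod(1+|s|)^4$.

\medskip\noindent{\bf Lemma 1.} {\it The coefficient of $e^i\zeta^j$ in $W$ is a superposition of strings, each with at most $C(i+j)$ factors, whose sizes integrate to at most $C^{i+j}$.}

\medskip\noindent{\it Proof.} Expand the inverse in Eq.~(\ref{fesh}) in $\zeta$ and $V$. Contract the hard operators by Wick's theorem and leave the soft fields uncontracted. Each interaction acts on a bounded number of the at most $N_0$ hard particles present, so there are at most $C^{i+j}$ time ordered graphs. We have $X\le1$ after each soft field, even between the two fields of $V_2$, so the factors $b(X)$ can be inserted without changing $W$.

On the range of $\bar{\cal P}$ we have $(H_0-m^2/2)^{-1}=r(H_0)$ for some $r\in C_c^\infty(\mathbb R)$. Write the $l$th denominator as $\int dt_l\,\hat r(t_l)\exp(it_lH_0)$. This gives a factor $\exp(it_lQ^-)$ and a phase for each hard line present.

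Now write the graph in position space, with the point where the incoming electron is absorbed fixed at the origin. Each hard line, instantaneous or not, becomes
\[
\Delta(y,T)=\int d^3p\,w(p)\exp(-ip\cdot y+iTp^-),\qquad w\in C_c^\infty .
\]
Here $T$ is the sum of the $t_l$ that the line crosses. Integration by parts gives
\[
|\Delta(y,T)|\le C(1+|T|)^9(1+|y|)^{-9}.
\]
Each $t_l$ enters at most $N_0$ lines, so the product of the factors $(1+|T|)^9$ is at most $\prod_l(1+|t_l|)^{9N_0}$.

A soft instantaneous photon gives a function of position bounded by $C\int dk/x$. The two external legs give $C_c^\infty$ functions of $Q$, which are superpositions of $U_s$ with Schwartz coefficients. The position $y$ of the outgoing leg gives one more factor $U_s$ with $|s|=|y|$.

Following incoming hard lines backwards connects every point to the origin. Choose a spanning tree of hard lines. The dependence of the size on the positions is at most $(1+\max|y|)^5\le\prod_{\rm tree}(1+|\Delta y|)^5$. Each tree line then gives a convergent integral $\int d^3y\,(1+|y|)^{-4}$. Each $t_l$ integral converges because $\hat r$ is a Schwartz function. Each graph therefore contributes at most $C^{i+j}$. $\square$

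\medskip
Commuting $a(k)$ through the strings gives the pull-through formula
\begin{equation}\label{pull}
a(k)\,h=h_k\,a(k)+J_k .
\end{equation}
In $h_k$, every $Q$ is replaced by $Q+k$. In $J_k$, one field $a^\dagger(v)+a(v)$ is replaced by $v(k)$, and $Q$ is shifted in the factors to its left. Let $J_k^0$ be $J_k$ with these shifts and the phase $\exp(-ik\cdot y)$ omitted.

The operator $h_k$ is $h$ in the presence of a spectator photon. The operator $J_k^0$ is the derivative of $h$ with respect to a constant real background field $A^\mu\propto j_Sg\,\epsilon^\mu(k)$. Both are therefore hermitian for real $e$ and $\zeta$.

The Hamiltonian (\ref{ham}) is invariant under the antiunitary map $\xi(y)\to i\tau_2\xi(-y)$, $A(y)\to A(-y)$, also in such a background. This map preserves all momenta. Hence $h$, $h_k$ and $J_k^0$ commute with $\Theta$, the product of $i\tau_2$ and complex conjugation.

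\subsection{Estimates in the coherent state basis}

Let $\sigma>0$. We treat $e$ and $\zeta$ as real formal variables and discard terms of total degree above $N$. For a number or matrix $r=\sum r_{ij}e^i\zeta^j$ we put $|r|=\sum|r_{ij}|\rho^{i+j}$. This norm is submultiplicative. No constant below depends on $N$ or $\sigma$.

Consider $2\times2$ matrix valued functions $F(K)$ on $X\le2$, with the product
\[
(FG)(K)=\sum_{K'\subset K}F(K')\,G(K\setminus K').
\]
The unit $1$ is the identity matrix at $K=\emptyset$ and vanishes elsewhere. In this representation:
\begin{itemize}
\item $a^\dagger(v)$ is multiplication by the one-photon function $v$;
\item $U_s(FG)=(U_sF)(U_sG)$;
\item $(a(k)F)(K)=F(K\cup k)$, and $a(k)$ obeys the Leibniz rule on $X\le2-x$.
\end{itemize}
For a scalar one-photon function $f$, the element $\exp f$ is the unnormalized coherent state. It commutes with every $F$.

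Let $1_\delta(K)$ equal 1 if some photon in $K$ has $x\le\delta$, and 0 otherwise. Define
\begin{align*}
\|F\|_0&=\sum_n\frac1{n!}\int\prod_{i=1}^n\frac{dk_i}{x_i}\,|F(k_1,\dots,k_n)|,\\
\|F\|_1&=\|F\|_0+\sup_{\delta>0}\delta^{-1/2}\|1_\delta F\|_0 .
\end{align*}
A statement with $\|\cdot\|$ holds for both norms. Since
\begin{equation}\label{tame}
\|1_\delta(FG)\|_0\le\|1_\delta F\|_0\|G\|_0+\|F\|_0\|1_\delta G\|_0,
\end{equation}
both are submultiplicative. Using $\int_{x\le\delta}dk/x\le C\delta$ for creation, and symmetrizing in the photons for annihilation, we obtain
\begin{equation}\label{aa}
\|a^\dagger(v)F\|\le C\sup|v|\,\|F\|,\qquad \|a(v)F\|\le\sup|v|\,\|XF\| .
\end{equation}

For an operator $B$, let $[B]$ be the best constant in
\[
\|B(GF)-(BG)F\|\le[B]\,\|G\|\,\|XF\| ,
\]
and put $\nn{B}=\|B\|+[B]$. Adding and subtracting $B_1((B_2G)F)$ shows that
\[
[B_1B_2]\le\|B_1\|[B_2]+[B_1]\|B_2\| .
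\]
So $\nn{\cdot}$ is submultiplicative. Left multiplications have $[B]=0$. From $U_s(GF)-(U_sG)F=(U_sG)(U_sF-F)$ we get $[U_s]\le C|s|$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\Psi=\exp(f)\,\Phi$ and $\beta=\sup_kx|f(k)|+\|\Phi-1\|_1$. Write $\tilde B=\Psi^{-1}B\Psi$, $\Delta_k=\tilde h_k-\tilde h$ and $D_k=D(Q+k)$. If $\beta$ and $\rho$ are below fixed constants, then}
\begin{align}
\nn{\tilde h-D}&\le C(\beta+\rho),& \|\Delta_k-(D_k-D)\|&\le C(\beta+\rho)x,\label{L2a}\\
\|\tilde J_k\|&\le C\rho,& \|\tilde J_k-\tilde J_k^0\|&\le C\rho x.\label{L2b}
\end{align}

\noindent{\it Proof.} We have $\exp(-f)U_s\exp(f)=\exp(d_s)U_s$, where $d_s=U_sf-f$. Since $|d_s(k)|\le(\beta/x)\min(2,C|s|x)$,
\[
\|d_s\|_0\le C\beta\ln(2+|s|),\qquad \|1_\delta d_s\|_0\le C\beta(|s|\delta)^{1/2}.
\]
By Eq.~(\ref{tame}), for small $\beta$,
\begin{equation}\label{ds}
\|\exp(d_s)-1\|\le\|d_s\|\exp\|d_s\|_0\le C\beta(1+|s|).
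\end{equation}
Together with $\|\Phi^{\pm1}-1\|\le2\beta$, this gives
\begin{equation}\label{Us}
\nn{\tilde U_s-U_s}\le C\beta(1+|s|)^2 .
\end{equation}
The norm of $f$ itself diverges as $\sigma\to0$, but it does not appear in this bound.

Next put $b_f=\exp(-f)\,b(X)\exp(f)$. By Fourier decomposition, $\nn{b_f}\le C$. The operator $b_f$ annihilates functions supported in $X>3/2$, and outside that region the Leibniz rule holds. Therefore
\[
\tilde\phi(v)=\Phi^{-1}b_f\Big[a^\dagger(v)+a(v)+\int dk\,\bar vf\Big]\Phi ,
\]
where the integral is at most $C\beta$. Moreover,
\[
b_fa(v)(GF)-(b_fa(v)G)F=\big\{b_f((a(v)G)F)-(b_fa(v)G)F\big\}+b_f\big(G\,a(v)F\big).
\]
By Eq.~(\ref{aa}) and $X\le2$, it follows that $\nn{\tilde\phi(v)}\le C$.

A conjugated string with $n$ factors is thus bounded by $C^n$ times its size. Since $W$ vanishes at $e=0$, Lemma 1 gives $\nn{\tilde W}\le C\rho$. In the same way it gives $\|\tilde J_k\|\le C\rho$. Integrating Eq.~(\ref{Us}) against the Fourier transform of $D$ gives $\nn{\tilde D-D}\le C\beta$.

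Finally, the shift $Q\to Q+k$ multiplies $U_s$ by $1+O(|s|x)$ and changes $b$ by $O(x)$ in every $C^l$ norm. The phase in $J_k$ is $1+O(|y|x)$. The size of a string allows for these extra powers of $|s|$ and $|y|$. Changing one factor at a time gives the two remaining bounds. $\square$

\subsection{Cancellation of the IR divergences}

Since $D\ge m^2\sigma/2$ for $K\ne\emptyset$, the equations
\[
h\Psi=\Psi{\cal E},\qquad \Psi(\emptyset)=1
\]
determine $\Psi$ and the matrix ${\cal E}$ order by order. The coefficients of $\Psi$ are bounded functions supported in $X\le1-\lambda$. Put
\[
(F,G)=\sum_n\frac1{n!}\int\prod dk_i\,F^\dagger G,\qquad \langle B\rangle=(\Psi,\Psi)^{-1}(\Psi,B\Psi).
\]

By uniqueness, $\Psi$ is invariant under $F\to\tau_2\bar F\tau_2$. If $B$ is hermitian and commutes with $\Theta$, then $(\Psi,B\Psi)$ is hermitian and has the same invariance. It is therefore a real multiple of the identity. In particular,
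\begin{equation}\label{kramers}
(\Psi,\Psi),\quad {\cal E}=\langle h\rangle,\quad \omega(k)\equiv\langle h_k-h\rangle,\quad \langle J_k^0\rangle\qquad\text{are real scalars.}
\end{equation}

We now choose the coherent state to match the exact one-photon amplitude:
\[
f(k)=\tfrac12{\rm tr}\,\Psi(k),\qquad \Phi=\exp(-f)\Psi .
\]

\medskip\noindent{\bf Lemma 3.} {\it There is a $\rho_0>0$, independent of $N$ and $\sigma$, such that $\beta\le C\rho$ and $|{\cal E}|\le C\rho$ for $\rho\le\rho_0$. Moreover, $Y_k=\Psi^{-1}a(k)\Psi-f(k)$ satisfies}
\begin{equation}\label{soft}
\|Y_k\|_0\le C\rho\,x^{-1/2},\qquad \big|f(k)+\langle J_k^0\rangle/\omega(k)\big|\le C\rho\,x^{-1/2}.
\end{equation}

\noindent{\it Proof.} We first assume that $\beta\le\beta_0$ and that $\rho$ is small, where $\beta_0$ is a small fixed constant.

{\it Step 1: the conjugated Hamiltonian.} Let $L=\tilde h-{\cal E}$. Both $L$ and $D$ annihilate $1$. Taking $G=1$ in the definition of $[\,\cdot\,]$ and using Eq.~(\ref{L2a}), we find
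\begin{equation}\label{LD}
\|(L-D)F\|\le C(\beta+\rho)\|XF\|\le\tfrac12\|DF\| .
\end{equation}
Also $|{\cal E}|=\|(\tilde h-D)1\|_0\le C(\beta+\rho)$.

{\it Step 2: expectation values.} Let $\ell(F)=(\Psi,\Psi)^{-1}(\Psi,\Psi F)$. Then $\langle B\rangle=\ell(\tilde B1)$, $\ell(1)=1$ and $\ell(LF)=0$. The norm $\|\ell\|$ with respect to $\|\cdot\|_0$ is finite, because $\sigma>0$ and $N<\infty$.

If $F(\emptyset)=0$, then $\ell(F)=-\ell((L-D)D^{-1}F)$, so $|\ell(F)|\le\frac12\|\ell\|\|F\|_0$ by Eq.~(\ref{LD}). Splitting a general $F$ into $F(\emptyset)$ and the rest gives $\|\ell\|\le1+\frac12\|\ell\|$. Thus $\|\ell\|\le2$.

{\it Step 3: emission of one photon.} By Eq.~(\ref{pull}), $F_k=\Psi^{-1}a(k)\Psi$ satisfies
\begin{equation}\label{Fk}
(L+\Delta_k)F_k=-\tilde J_k1 .
\end{equation}
Equations (\ref{L2a}) and (\ref{LD}) give
\[
\|(L+\Delta_k-D_k)F\|\le C(\beta+\rho)\|(X+x)F\| ,
\]
while $D_k\ge m^2(X+x)/2$. Using Eq.~(\ref{L2b}), we conclude that
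\begin{equation}\label{Fbound}
\|(X+x)F_k\|_1\le C\rho .
\end{equation}

Write $F_k=\Psi(k)+G_k$, where $\Psi(k)=F_k(\emptyset)$ is a constant matrix and $G_k(\emptyset)=0$. Equation (\ref{Fbound}) gives $x|f(k)|\le x|\Psi(k)|\le C\rho$. A nonempty $K$ with $X\le\delta$ has $1_\delta(K)=1$, so it also gives
\[
\|\theta(\delta-X)(X+x)G_k\|_0\le C\rho\,\delta^{1/2}.
\]
Inserting $(X+x)^{-1}=\int_X^\infty d\delta\,(\delta+x)^{-2}$, we obtain
\begin{equation}\label{Gk}
\|G_k\|_0\le C\rho\int_0^\infty\frac{\delta^{1/2}\,d\delta}{(\delta+x)^2}\le C\rho\,x^{-1/2}.
\end{equation}

{\it Step 4: the pole is independent of spin.} Apply $\ell$ to Eq.~(\ref{Fk}). The term with $L$ drops out. Since $\Delta_k$ and $\ell$ commute with right multiplication by a constant matrix,
\[
\omega(k)\Psi(k)=-\langle J_k\rangle-\ell(\Delta_kG_k).
\]
By Eq.~(\ref{L2a}), $|\omega(k)-D(k)|\le C(\beta+\rho)x$, and hence $|\omega(k)^{-1}|\le C/x$. Also $\|\Delta_k\|\le Cx$ and $|\langle J_k-J_k^0\rangle|\le C\rho x$. With Eq.~(\ref{Gk}), this gives
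\[
\big|\Psi(k)+\langle J_k^0\rangle/\omega(k)\big|\le C\rho\,x^{-1/2}.
\]
The ratio is a scalar by Eq.~(\ref{kramers}). Taking the trace gives the second bound in Eq.~(\ref{soft}), and shows that $|\Psi(k)-f(k)|\le C\rho x^{-1/2}$. Together with Eq.~(\ref{Gk}), this gives the first bound.

{\it Step 5: closing the estimate.} The Leibniz rule gives $a(k)\Phi=\Phi Y_k$ on $X\le2-x$. Since $1_\delta$ is at most the number of photons with $x\le\delta$,
\[
\|1_\delta\Phi\|_0\le\int_{x\le\delta}\frac{dk}{x}\,\|\Phi\|_0\|Y_k\|_0\le C\rho\,\delta^{1/2}.
\]
For $\delta=\lambda$ the left side is $\|\Phi-1\|_0$. We have therefore shown that $\beta\le\beta_0$ implies $\beta\le C_1\rho$, with a constant $C_1$.

For fixed $N$ and $\sigma$, $\beta$ is a continuous function of $\rho$ which vanishes at $\rho=0$. Choose $\rho_0$ small, with $C_1\rho_0<\beta_0$. Then $\beta$ cannot reach $\beta_0$ for $\rho\le\rho_0$, and all the bounds above hold in this range. $\square$

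\subsection{Removal of the cutoff}

Let $0<\sigma'<\sigma$. In the theory with cutoff $\sigma'$, multiply the photon regulator on the shell $\sigma'<x<\sigma$ by $z\in[0,1]$. This interpolates between ${\cal E}_\sigma$ and ${\cal E}_{\sigma'}$. Lemmas 1--3 use only the boundedness of the regulator on this shell, so they hold uniformly in $z$.

Differentiating the eigenvalue equation gives $\partial_z{\cal E}=\langle\partial_zW\rangle$. We have
\[
\partial_zW=B+B^\dagger+B',
\]
where in $B$ the derivative acts on a soft creation operator, and in $B'$ it acts on an instantaneous photon. In both cases it produces a factor bounded by $C\int_{\rm shell}dk/x\le C\sigma$. The proof of Lemma 2 then gives $\|\tilde B\|_0+\|\tilde B'\|_0\le C\rho\sigma$. Since $\langle B^\dagger\rangle=\langle B\rangle^\dagger$ and $\|\ell\|\le2$,
\begin{equation}\label{lip}
|{\cal E}_\sigma-{\cal E}_{\sigma'}|\le C\rho\,\sigma .
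\end{equation}

Now let $N\to\infty$. By Lemma 3, ${\cal E}_\sigma(e,\zeta)$ is analytic and uniformly bounded for complex $|e|,|\zeta|<\rho_0$. It vanishes at $e=0$, so $|{\cal E}_\sigma|\le C|e|$ by the Schwarz lemma. Cauchy's estimate then gives an $e_0$, independent of $\sigma$, such that for $|e|\le e_0$ the map $\zeta\mapsto{\cal E}_\sigma(e,\zeta)$ sends the disc $|\zeta|\le\rho_0/2$ into itself with derivative at most $1/2$.

The fixed point $\zeta_\sigma(e)$ is analytic in $e$ and real for real $e$. It is even in $e$, because $e\to-e$ is undone by $a\to-a$ for all photons. By Eq.~(\ref{lip}), $|\zeta_\sigma-\zeta_{\sigma'}|\le C\sigma$.

The reduction (\ref{fesh}) is exact order by order, so the Taylor series of $2\zeta_\sigma(e)$ is the series (\ref{series}). Cauchy's estimates now prove part (a) of the Theorem. The Schwarz lemma gives $|\zeta_\sigma|\le Ce^2$ and $|\zeta_\sigma-\zeta_0|\le Ce^2\sigma$, where $\zeta_0=\lim_{\sigma\to0}\zeta_\sigma$.

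\section{Mass renormalization beyond perturbation theory}

Let $e$ be real, $\sigma>0$ and $\zeta=\zeta_\sigma(e)$. After decreasing $e_0$ we have $|\zeta|\le|e|\le\rho_0$, so we may take $\rho=|e|$. The series for $f$, $\Phi$, $\Psi$ and $\ell$ then converge, and the estimates of Sec.~III hold for their sums.

\subsection{The lowest eigenvalue}

For $\sigma>0$ the configuration space has finite measure, and $\|\cdot\|_0$ is equivalent to the $L^1$ norm.

We first check that $\Psi$ is normalizable. The functional $G\mapsto\ell(\Psi^{-1}G)$ is bounded on $L^1$ uniformly in $N$, and its kernel is $\Psi'=\Psi/(\Psi,\Psi)$. The series for $\Psi'$ therefore sums to a bounded function. The identities $\Psi'=\Psi'(\emptyset)\Psi$ and $(\Psi',\Psi)=1$ pass to the sums. Hence $\Psi'(\emptyset)\neq0$ and $\Psi$ is bounded. Its two columns are $L^2$ eigenvectors of $h$ with eigenvalue $\zeta$. There are no others, because $LF=0$ forces $DF=0$ by Eq.~(\ref{LD}).

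For $\nu>0$, Eq.~(\ref{LD}) shows that $L+\nu$ is invertible on $L^1$, and hence so is $h-\zeta+\nu$. Since $h$ is hermitian, the adjoint of this inverse is the inverse on $L^\infty$. By Riesz--Thorin interpolation the inverse is bounded on $L^2$. Thus $h-\zeta\ge0$.

The operator inverted in Eq.~(\ref{fesh}) is positive, and $h-\zeta$ is its Schur complement. It follows that $P^-\ge m^2/2+\zeta$, with equality on a doublet. The $\bar{\cal P}$ component of these eigenvectors has relative norm $O(e)$.

Each of these eigenvectors is determined by its bare electron component. Projection on the original Fock space commutes with $P^-$ and preserves that component, so the eigenvectors lie in the original Fock space. This proves part (b) for $\sigma>0$.

Now restrict the Hamiltonian with $\sigma=0$ to states containing no photon below $\sigma$. The result differs from the Hamiltonian with cutoff $\sigma$ only in $V_3$ and in the contraction of $V_2$, and the difference is $O(\sigma)$ in norm. As $\sigma\to0$ these subspaces increase to a dense set, and $P^-$ is bounded. The variational principle gives $E(e,0)=\lim_{\sigma\to0}E(e,\sigma)$, which completes the proof of (b).

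\subsection{The physical electron}

Extend $\Psi$ by zero to the whole soft photon Fock space. The number of photons in the coherent state basis is
\[
N_f=\int dk\,\big(a^\dagger(k)-f(k)\big)\big(a(k)-f(k)\big).
\]
We have $(a(k)-f(k))\Psi=\Psi Y_k$. Hence, by Eq.~(\ref{soft}),
\[
\langle N_f\rangle=\ell\Big(\int dk\,a^\dagger(k)Y_k\Big)-\int dk\,f(k)\,\ell(Y_k)
\le C\int\frac{dk}{x}\,\|Y_k\|_0\le C|e| .
\]
The soft photons are therefore in the coherent state of amplitude $f$ with probability at least $1-C|e|$.

We can compute the same probability in a second way. With products no longer truncated at $X=2$, the map $F\mapsto(\exp f,F)$ is multiplicative. It is bounded by $\|F\|_0$, because $x|f|\le1$. Write $\Psi=b(X)(\exp(f)\Phi)$ and $b(X)=\int ds\,\hat b(s)U_s$, where $\int ds\,\hat b=1$. With $I=\int dk\,f^2$, Eq.~(\ref{ds}) gives
\[
(\exp f,\Psi)=\exp(I)\int ds\,\hat b(s)\,\big(\exp f,\ \exp(d_s)\,U_s\Phi\big)=\exp(I)\,\big(1+O(e)\big).
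\]
This is a matrix identity, so the electron keeps its helicity up to $O(e)$. The probability in question is $\exp(I)(1+O(e))/(\Psi,\Psi)$. Comparing the two results, and including the $\bar{\cal P}$ component, we find
\begin{equation}\label{Z2I}
Z_2=\exp(-I)\,\big(1+O(e)\big).
\end{equation}

It remains to identify $f$. Rotation invariance removes the transverse components of the background field from $\langle J_k^0\rangle$, and it removes the term linear in ${\bf k}_\perp$ from $\omega(k)$. The fourth power in the size of a string allows the estimates of Lemma 2 to be carried to second order in $k$. Thus
\[
\langle J_k^0\rangle=eA_1\,j_Sg\,\kappa\cdot\epsilon_\perp,\qquad
\omega(k)=\tfrac12A_2\,x(\kappa^2+\bar m^2)+O(x^2),
\]
with constants $A_1$, $A_2$ and $\bar m$. The leading terms come from the vertex $e\chi^2A^-$ and from $D$. They give $A_1,A_2=1+O(e)$ and $\bar m=m+O(e)$.

Put $Z=A_1/A_2$. Since $\bar p\cdot\epsilon=\kappa\cdot\epsilon_\perp$ and $\bar p\cdot k=x(\kappa^2+\bar m^2)/2$, Eq.~(\ref{soft}) becomes
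\[
|f-f_0|\le C|e|\,x^{-1/2}.
\]
It follows that $\int dk\,(f-f_0)^2\le Ce^2$, so the normalized coherent states of $f$ and $f_0$ differ by $O(e)$ in norm. On the support of $f_0$ the soft species is the original photon. This proves the overlap bound in (c). Finally,
\[
I=\int dk\,f_0^2+O(e^2)=\eta\ln(1/\sigma)+O(e^2),
\]
and Eq.~(\ref{Z2I}) gives Eq.~(\ref{Z2}). The Theorem is proved.

\section{Conclusion}

The true IR divergences of $\delta m^2$ in LFQED cancel in every order, including graphs with fermion loops. The resulting series converges uniformly in the IR cutoff to the exact mass shift. In the wave function, the IR singular part is a single coherent state, and the remaining factor $\Phi$ is bounded uniformly in the cutoff. The light front enters the proof through the positivity of $k^+$. It bounds $X$ and the number of hard particles, and it prevents soft photons from creating pairs.

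The result is for light front gauge with $\chi$ and $g$ held fixed. These regulators break gauge and boost invariance, which is why $Z$ need not equal 1 and $\bar m$ need not equal the physical mass. The radius $e_0$ depends on them, and we have not shown that it includes the physical charge. We make no claim about removing the ultraviolet regulators, for which convergence of the series is not expected.

\end{document}
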